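\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\title{On the Thickness of Buildings with\\ Chamber-regular $\tilde C_2$-Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stamer and Titz Mite classified the type-preserving, chamber-regular lattices on $\tilde C_2$-buildings whose special vertex links are the generalized quadrangle $Q$ of order $(3,5)$. To exclude other links they assume a conjecture of Kantor. We remove this assumption for a large range of orders. A finite generalized quadrangle of order $(s,t)$ has no chamber-regular group if $st$ is even or if $s\equiv t\equiv 1 \pmod 4$, and $Q$ is the only quadrangle of order $(2^f-1,2^f+1)$ that has one. For solvable groups we cover every order for which a quadrangle is known. We also correct the number of lattices from $3044$ to $3048$.
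\end{abstract}

\section{Introduction}

Let $X$ be a locally finite Euclidean building of type $\tilde C_2$, and let $\Gamma$ be a group of type-preserving automorphisms that is regular on chambers. The link of a special vertex is a finite generalized quadrangle, and the vertex stabilizer permutes its chambers regularly. The classification of the lattices $\Gamma$ therefore has two parts: finding the chamber-regular actions on finite quadrangles, and assembling them into triangles of groups.

Stamer and Titz Mite \cite{STM} found 11 chamber-regular actions on the unique quadrangle $Q$ of order $(3,5)$ and classified the lattices assembled from them. For other quadrangles they rely on Kantor's conjecture \cite{Kantor}. It predicts that, up to duality, a finite chamber-transitive quadrangle is classical, or $Q$, or the Lunelli--Sce quadrangle of order $(15,17)$. Classical quadrangles have no chamber-regular group by a theorem of Seitz \cite{Seitz}, and the Lunelli--Sce quadrangle is excluded in \cite{STM} by computer. The following result does not depend on the conjecture.

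\begin{theorem}\label{thm:local}
Let $G$ be a group of automorphisms of a finite thick generalized quadrangle of order $(s,t)$, and assume that $G$ is regular on chambers.
\begin{enumerate}
\item Both $s$ and $t$ are odd.
\item At least one of $s,t$ is congruent to $3$ modulo $4$.
\item If $\{s,t\}=\{2^f-1,2^f+1\}$, then the quadrangle is $Q$ or its dual.
\item If $\{s,t\}$ is $\{q\}$, $\{q,q^2\}$ or $\{q^2,q^3\}$ for an integer $q$, then $q\equiv 3\pmod 4$ and $G$ has no non-trivial solvable normal subgroup.
\end{enumerate}
\end{theorem}

Call an order $(s,t)$ \emph{settled} if $st$ is even, or $s\equiv t\equiv1\pmod 4$, or $\{s,t\}=\{2^f-1,2^f+1\}$ for some $f$. Call it \emph{known} if, up to duality, it is $(q,q)$, $(q,q^2)$, $(q^2,q^3)$ or $(q-1,q+1)$ for a prime power $q$. Every finite thick quadrangle constructed so far has a known order.

\begin{theorem}[Main Theorem]\label{thm:main}
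Let $\Gamma$ be a type-preserving, chamber-regular lattice on a locally finite $\tilde C_2$-building. Assume that for each special vertex $v$, the order of the link of $v$ is settled, or this order is known and $\Gamma_v$ is solvable. Then every special vertex link is $Q$. Up to isomorphism there are exactly $3048$ such lattices.
\end{theorem}

The number given in \cite{STM} is $3044$; we locate the discrepancy in Remark~\ref{rem:error}. Every panel contains a special vertex, so Theorem~\ref{thm:local} also has the following consequence.

\begin{corollary}
If some panel of a locally finite $\tilde C_2$-building lies in an odd number of chambers, then the building has no type-preserving, chamber-regular lattice.
\end{corollary}

We do not prove that $Q$ is the only finite quadrangle with a chamber-regular group. The orders that are not settled, such as $(5,7)$, remain open in general. Among the known orders, what is left is $(q,q)$, $(q,q^2)$ and $(q^2,q^3)$ with $q\equiv3\pmod4$, for groups with trivial solvable radical.

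Kantor's conjecture has been proved under stronger symmetry assumptions: distance-transitivity \cite{BVM}, antiflag-transitivity \cite{BLS1}, local 2-transitivity \cite{BLS2} and, most recently, primitivity on both points and lines \cite{BFL}. We make none of these assumptions. For projective planes, the chamber-regular groups of odd order are the case left open by Kantor's theorem \cite{KantorPlanes}. For quadrangles, Theorem~\ref{thm:local}(1) rules out such groups.

Our main tool is Benson's trace formula \cite{Benson}. Combining it with conjugacy classes and group structure is an idea from the study of point-regular groups, see \cite{Ghinelli,Swartz,Feng}. Families of subgroups like those in Lemma~\ref{lem:abelian} occur for abelian point-regular groups in \cite{DWT,BGPP}.

Section~\ref{sec:prelim} sets up the trace formula and applies it to normal subgroups. Section~\ref{sec:inv} contains two parity arguments for involutions. In Section~\ref{sec:gcd} we treat orders with $\gcd(s,t)>1$, in particular groups of odd order, and in Section~\ref{sec:two} the orders $(2^f-1,2^f+1)$. The lattices are counted in Section~\ref{sec:count}.

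\medskip
\noindent\textbf{Computer results.} The proof of Theorem~\ref{thm:local} uses no computer. The count in Section~\ref{sec:count} uses the tables of local actions computed in \cite{STM}.

\section{Chamber-regular actions on quadrangles}\label{sec:prelim}

Until the end of Section~\ref{sec:two}, the group $G$ acts chamber-regularly on a finite generalized quadrangle of order $(s,t)$ with $s,t\ge2$. We regard the quadrangle as a point-line geometry, so chambers are incident point-line pairs. Every statement has a dual, which we use freely.

\subsection{Notation}

We put
\[
a=s+1,\qquad b=t+1,\qquad m=s+t,\qquad n=st+1,\qquad\text{so that } ab=m+n .
\]
There are $an$ points and $bn$ lines, and $t\le s^2$; see \cite[1.2]{PT}. Hence $|G|=abn$. For non-collinear points $x,x'$, the set $\{x,x'\}^\perp$ of points collinear with both has $b$ elements.

Fix a chamber $(x_0,L_0)$. Let $A$ be the stabilizer of $L_0$ and $B$ the stabilizer of $x_0$. Then $|A|=a$, $|B|=b$ and $G=\langle A,B\rangle$. An element $g$ lies in $AB$ if and only if $gx_0\in L_0$. We write $\Fix(g)$ for the set of points fixed by $g$.

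\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item No $g\neq1$ fixes both a point and a line. Thus the points of $\Fix(g)$ are pairwise non-collinear, and no non-trivial element of $A$ is conjugate into $B$.
\item If $1\le j\le3$, and $\alpha_i\in A$ and $\beta_i\in B$ are non-trivial, then $\alpha_1\beta_1\cdots\alpha_j\beta_j\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element fixing a point $x$ and a line $L$ fixes the point of $L$ nearest to $x$, so it fixes a chamber. A relation as in (2) would give a cycle of length at most $6$ in the incidence graph.
\end{proof}

\subsection{The trace formula}

Let $I$ be the point-line incidence matrix and $T=II^{\top}$. We write $J$ for any all-one matrix. Counting walks of length three gives $II^{\top}I=mI+J$. So $T$ has eigenvalue $ab$ on the constant functions, and eigenvalues $m$ and $0$ on their orthogonal complement. Let $\rho$ be the character of $G$ on the $m$-eigenspace; it takes integer values. Let $\theta(g)$ be the number of chambers $(x,L)$ with $gx\in L$.

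\begin{lemma}\label{lem:theta}
Let $g\in G$.
\begin{enumerate}
\item We have $\theta(g)=ab+m\rho(g)=|\{h\in G\mid h^{-1}gh\in AB\}|$.
\item If $\gcd(s,t)>1$, then $g$ is conjugate to an element of $AB$.
\item Suppose that the order of $g$ is divisible by a prime $p$ with $p\mid ab$ and $p\nmid m$. Then $\theta(g)=ab$ and $|\Fix(g)|\le a$. If moreover $g$ has order $2$ or $3$ and fixes a point, then $|\Fix(g)|=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\theta(g)$ is the trace of $gT$, which gives the first equality in (1). For the second, write each chamber as $(hx_0,hL_0)$ with a unique $h\in G$. By (1) we have $\theta(g)\equiv1$ modulo $\gcd(s,t)$, and (2) follows.

In (3) we have $p\nmid n$. So the projection $\frac1m(T-\frac bnJ)$ onto the $m$-eigenspace is defined over $\mathbb Z_p$. Its image $\Lambda$ is a direct summand of the permutation $\mathbb Z_pG$-module on points. Dually we get a summand $\Lambda'$ of the permutation module on lines. The maps $I^{\top}$ and $\frac1mI$ are mutually inverse isomorphisms between $\Lambda$ and $\Lambda'$.

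By Lemma~\ref{lem:basic}, the Sylow $p$-subgroup of $\langle g\rangle$ acts freely on points or on lines. Hence $\Lambda$ is a projective $\mathbb Z_p\langle g\rangle$-module, so $\rho(g)=0$ and $\theta(g)=ab$. Each fixed point contributes $b$ chambers to $\theta(g)$, so $|\Fix(g)|\le a$. Finally, an element of order $2$ or $3$ that moves a point to a collinear point fixes the line joining them. If it also fixes a point, this is impossible, and only fixed points contribute to $\theta(g)$.
\end{proof}

\subsection{Normal subgroups}

Let $N$ be a normal subgroup of $G$. We write $N_A=N\cap A$ and $N_B=N\cap B$, and use bars for images in $G/N$. Put
\[
k(N)=|N\cap AB|,\qquad e(N)=|\bar A\cap\bar B|,\qquad y(N)=|G|/|NAB| .
\]
Then $y(N)\ge y(K)\ge1$ whenever $N\le K$. All fibres of the product map $A\times B\to\bar A\bar B$ have size $k(N)$. Therefore
\begin{equation}\label{eq:ky}
k(N)=|N_A|\,|N_B|\,e(N),\qquad y(N)=n\,k(N)/|N| .
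\end{equation}

Let $\bar I$ be the incidence matrix, with entries $0$ and $1$, between the $N$-orbits of points and of lines. It describes the coset graph of $\bar G$ with respect to $\bar A$ and $\bar B$. The line $L_0$ contains $|A\cap NB|=|N_A|e(N)$ points of the orbit $Nx_0$, and dually. So on $N$-invariant functions
\begin{equation}\label{eq:quot}
T \text{ acts as } |N_A|\,|N_B|\,e(N)^2\,\bar I\bar I^{\top}.
\end{equation}

\begin{lemma}\label{lem:normal}
Suppose that $y=y(N)>1$. Then $|N_A|\,|N_B|\,e(N)^2$ divides $m$, and
\[
\frac{ab}{m}\,(y-1)<y\cdot\min\{|\bar A|,|\bar B|\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}(1), the average of $\theta$ over $N$ is $|G|k(N)/|N|=aby$. So the $N$-invariant part of the $m$-eigenspace has dimension $\frac{ab}m(y-1)>0$. The divisibility follows from \eqref{eq:quot}, because the eigenvalues of $\bar I\bar I^\top$ are algebraic integers. The dimension is smaller than the number of $N$-orbits of points, which is $|\bar G:\bar B|\le y|\bar A|$. Dually it is smaller than $y|\bar B|$.
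\end{proof}

\section{Involutions}\label{sec:inv}

\begin{proposition}\label{prop:mixed}
We have $s\equiv t\pmod2$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $s$ is even and $t$ is odd. Let $w\in B$ be an involution. Since $m$ is odd, Lemma~\ref{lem:theta}(3) shows that $w$ has exactly $a$ fixed points. They lie on $ab<bn$ lines, so some line $L$ contains none of them.

For $x\in L$, let $\phi(x)$ be the number of fixed points collinear with $x$. As $w$ fixes no line, $x$ and $wx$ are not collinear. Thus $\phi(x)$ is the number of fixed points of $w$ in the invariant set $\{x,wx\}^\perp$. This set has even size $b$, so $\phi(x)$ is even. But every fixed point is collinear with exactly one point of $L$, so $\sum_{x\in L}\phi(x)=a$ is odd.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $t\equiv1\pmod4$, and let $w$ be an involution fixing a point. Then all involutions fixing a point are conjugate to $w$, and every subgroup of order $4$ containing $w$ contains a second such involution. In particular $w$ is not a square.
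\end{lemma}

\begin{proof}
The Sylow $2$-subgroups of $B$ have order $2$, which gives the first claim. Let $H$ be a subgroup of order $4$ containing $w$, and let $x\in\Fix(w)$. The $H$-orbit of $x$ consists of two points $x,x'$. Both are fixed by $w$, so they are not collinear. Since $4\nmid b$, the action of $H$ on $\{x,x'\}^\perp$ is not free. Hence an involution of $H$ fixes a point collinear with $x$, and it differs from $w$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proposition}\label{prop:one}
The integers $s$ and $t$ are not both congruent to $1$ modulo $4$.
\end{proposition}

\begin{proof}
Otherwise $a\equiv b\equiv n\equiv2\pmod4$, so a Sylow $2$-subgroup $S$ of $G$ has order $8$. It contains an involution $w$ fixing a point and an involution $u$ fixing a line. If they commuted, then by Lemma~\ref{lem:four} and its dual $\langle u,w\rangle$ would contain two involutions of each kind, which is too many. So $S=\langle u,w\rangle$ is dihedral.

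The central involution of $S$ is a square, so it fixes neither a point nor a line. Hence the three classes of involutions of $S$ remain distinct in $G$, and elements of $S$ that are conjugate in $G$ are conjugate in $S$. It follows that $G$ has a normal $2$-complement $N$ \cite[Theorem 5.25]{Isaacs}.

The group $G/N\cong S$ is generated by the subgroups $\bar A$ and $\bar B$ of order $2$. Its coset graph is an $8$-cycle, so $\bar I\bar I^\top$ has the eigenvalue $2$. By \eqref{eq:quot}, $T$ has the eigenvalue $ab/2$. Thus $0=ab-2m=(s-1)(t-1)$, a contradiction.
\end{proof}

\section{Orders with a common factor}\label{sec:gcd}

\subsection{Abelian normal subgroups}

Call a family of subgroups of an abelian group an \emph{arc} if any two or three of its members generate their direct product. If an abelian group $M$ contains an arc of $c$ subgroups of order $k$, then
\begin{equation}\label{eq:arc}
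|M|\ge k\bigl(1+(c-1)(k-1)\bigr).
\end{equation}
Indeed, modulo one member the other members embed and intersect pairwise trivially.

\begin{lemma}\label{lem:abelian}
Suppose that $\gcd(s,t)>1$, and let $M\ne1$ be an elementary abelian normal subgroup of $G$. After passing to the dual if necessary, the following hold with $W=M_B$ and $k=|W|$.
\begin{enumerate}
\item We have $M_A=1$, and $M$ is the union of the $G$-conjugates of $W$.
\item The subgroups $\alpha W\alpha^{-1}$ with $\alpha\in A$ form an arc.
\item We have $k(1+s(k-1))\le|M|<a^3$.
\item We have $y(M)\ge y(C_G(M))>1$. In particular $k$ divides $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha\beta\in M$ for non-trivial $\alpha\in A$ and $\beta\in B$. This element commutes with its conjugate $\beta\alpha$, so $\alpha\beta^2\alpha=\beta\alpha^2\beta$. By Lemma~\ref{lem:basic}(2), this forces $\alpha^2=\beta^2=1$. Now $\alpha\beta$ has prime order, so $\alpha$ and $\beta$ commute or are conjugate. Both contradict Lemma~\ref{lem:basic}. Hence $M\cap AB=M_A\cup M_B$. As $M_A$ and $M_B$ commute, one of them is trivial, say $M_A$. Now (1) follows from Lemma~\ref{lem:theta}(2), and $k\ge2$.

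A non-trivial relation between two or three of the subgroups in (2) is, after a cyclic rearrangement, a relation excluded by Lemma~\ref{lem:basic}(2). This proves (2), and \eqref{eq:arc} gives the lower bound in (3).

The group $M$ has $ank/|M|$ orbits on points, and points in the same orbit have the same stabilizer in $M$. So (1) and the lower bound give
\[
|M|-1\le(k-1)\frac{ank}{|M|}<\frac{an}s\le a(s^2+1).
\]
Thus $|M|\le a(s^2+1)<a^3$.

If $y(C_G(M))=1$, then $G=AB\,C_G(M)$. So the subgroups in (2) are all the conjugates of $W$, and $|M|-1\le a(k-1)$. But (3) gives $|M|-1\ge(1+sk)(k-1)$, which is larger. The last claim follows from Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Groups of odd order}

In this subsection $s$ and $t$ are even. Then $|G|$ is odd, so $G$ is solvable by the Feit--Thompson theorem \cite{FT}.

\begin{lemma}\label{lem:chief}
Let $N$ be a normal subgroup of $G$. Then $y(N)$ is an odd integer, and $e(N)=1$ if $y(N)>1$. If $K/N$ is a chief factor of prime order, then $y(N)=y(K)$.
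\end{lemma}

\begin{proof}
The number $\gamma=\gcd(a,b)$ is odd. So it is coprime to $m=a+b-2$ and to $n=ab-m$. Since $e(N)$ divides $\gamma$, Lemma~\ref{lem:normal} shows that $e(N)=1$ if $y(N)>1$.

Let $K/N$ be a chief factor whose order is a power of the prime $p$. The quotient $k(K)/k(N)$ counts the elements of $K/N$ that lie in $\bar A\bar B$. By Lemma~\ref{lem:theta}(2) and \eqref{eq:ky},
\begin{equation}\label{eq:jump}
1<\frac{k(K)}{k(N)}=|K_A:N_A|\,|K_B:N_B|\,\frac{e(K)}{e(N)} .
\end{equation}
The two indices on the right are powers of $p$. If $y(K)>1$, then $e(K)=e(N)=1$, so $p$ divides $|K_A||K_B|$ and hence $m$.

Apply this to all chief factors below a normal subgroup $N$ with $y(N)>1$. We find that every prime divisor of $|N|$ divides $m$. By \eqref{eq:ky}, the numerator and denominator of $y(N)$ are then coprime to $\gamma$. This is also true if $y(N)=1$.

Now suppose that $y(N)>y(K)$. Then $e(N)=1$, and \eqref{eq:ky} and \eqref{eq:jump} give
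\[
\frac{y(N)}{y(K)}=|K:N|\,\frac{k(N)}{k(K)}=\frac{p^i}{e(K)}\qquad\text{for some integer } i .
\]
No prime divisor of $\gamma$ occurs on the left. So $e(K)>1$ would force $e(K)=p^i$, which contradicts $y(N)>y(K)$. Hence $e(K)=1$. Now $|K:N|$ is the product of $y(N)/y(K)$ and $k(K)/k(N)$, and both are non-trivial powers of $p$. In particular $|K:N|$ is not prime. As $y(G)=1$, induction along a chief series shows that $y(N)$ is an odd integer.
\end{proof}

We need two facts about linear groups of odd order. Let $H$ be such a group, acting faithfully on a finite vector space $M$ over $\mathbb F_\ell$, where $\ell$ is an odd prime.
\begin{itemize}
\item[(L1)] If the action is completely reducible, then $|H|\le|M|^{3/2}$ \cite[Theorem 3.5]{MW}.
\item[(L2)] Suppose that the action is irreducible and primitive. Then $H$ has normal subgroups $U\le F\le D=C_H(U)$ with $U$ cyclic and $|F:U|=\varepsilon^2$ for an integer $\varepsilon$. The group $F/U$ is a direct product of elementary abelian groups, and $D/F$ acts on it faithfully and completely reducibly. If $r=\ell^d$ is the size of an irreducible $U$-submodule of $M$, then $|H:D|\le d$ and $r^\varepsilon\le|M|$, and every prime divisor of $\varepsilon$ divides $r-1$. See \cite[\S\S1--2]{MW}, or the summary in \cite[Section 2]{YVV}.
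\end{itemize}

\begin{proposition}\label{prop:odd}
The integers $s$ and $t$ are not both even.
\end{proposition}

\begin{proof}
Suppose that they are. Let $M$ be a minimal normal subgroup of $G$, of exponent $\ell\ge3$. We use the notation of Lemma~\ref{lem:abelian}, and put $C=C_G(M)$ and $H=G/C$. By Lemma~\ref{lem:chief} we have $y(M)\ge y(C)\ge3$. Also $k\ge3$. Lemma~\ref{lem:normal} for $M$ gives $\frac23\cdot\frac{ab}m<\frac bk\le\frac b3$. So $2a<m$, whence $a<b$ and
\begin{equation}\label{eq:kappa}
ab/m>a/2 .
\end{equation}

We claim that $H$ is primitive on $M$. Otherwise $H$ transitively permutes the summands of a decomposition $M=M_1\oplus\dots\oplus M_j$, where $j\ge3$ because $|H|$ is odd. The elements of $M_1$ are conjugate into $W$, so each conjugate of $W$ meets some summand non-trivially. Hence some $M_i$ meets at least $c=\lceil a/j\rceil$ members of the arc in Lemma~\ref{lem:abelian}(2). It then contains an arc of $c$ subgroups of order $\ell$. By \eqref{eq:arc} we get $|M_i|\ge3(2c-1)\ge3c$, and so
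\[
|M|\ge(3c)^j\ge c^3\,3^j\ge c^3j^3\ge a^3 .
\]
This contradicts Lemma~\ref{lem:abelian}(3) and proves the claim.

We now apply (L2); note that $\varepsilon$ is odd and $H/D$ is abelian. If $\varepsilon=1$, then $D=U$. If $\varepsilon=3$, then $H$ induces a group of order at most $3$ on $F/U$, since $|\GL_2(3)|=48$. In both cases all chief factors of $H$ have prime order, and Lemma~\ref{lem:chief} gives $y(C)=1$. This is false, so $\varepsilon\ge5$.

Let $N$ be the preimage of $U$ in $G$. Since $U$ is cyclic, $y:=y(N)=y(C)\ge3$. By Lemma~\ref{lem:normal} and \eqref{eq:kappa}, the images of $A$ and $B$ in $G/N$ satisfy $|\bar A|>a/3$ and $y|\bar B|>a$. As $|\bar A|$ divides the odd number $a$, it equals $a$. Therefore
\[
|H:U|=y\,|\bar A|\,|\bar B|>a^2>|M|^{2/3}\ge r^{2\varepsilon/3}.
\]
The number $r=\ell^d$ is odd and $r-1$ has an odd prime divisor. So $r\ge7$ and $r\ne9$, which implies $r\ge7d$. Since $|H:U|\le d\,\varepsilon^2|D:F|$, we obtain
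\[
\varepsilon^2\,|D:F|>7^{2\varepsilon/3}.
\]

If $\varepsilon=5$ or $7$, then $D/F$ is a subgroup of odd order of $\GL_2(\varepsilon)$. The left side is then at most $25\cdot15$ or $49\cdot63$, while the right side exceeds $600$ or $8000$, respectively. If $\varepsilon\ge9$, then (L1) applied to the Sylow subgroups of $F/U$ gives $|D:F|\le\varepsilon^3$, and $\varepsilon^5<7^{2\varepsilon/3}$. Each case is a contradiction.
\end{proof}

\subsection{The classical orders}

\begin{proposition}\label{prop:classical}
Let $q\equiv3\pmod4$ and let $\{s,t\}$ be $\{q\}$, $\{q,q^2\}$ or $\{q^2,q^3\}$. Then $G$ has no non-trivial solvable normal subgroup.
\end{proposition}

\begin{proof}
Otherwise $G$ has an elementary abelian normal $\ell$-subgroup $M\neq1$. We use the notation of Lemma~\ref{lem:abelian}. Then $k$ divides $\gcd(b,m)$ and $|M|\ge2a$. Moreover $|M|$ divides $bn$, because $M$ acts freely on lines.

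Suppose that $t=q^2$. Then $\gcd(b,m)=2$, so $W$ is generated by an involution $w$. Let $u\in A$ be an involution. By Lemma~\ref{lem:basic}, the square $(uw)^2$ is a non-trivial element of $M$. It is therefore conjugate to $w$, which contradicts Lemma~\ref{lem:four}.

Suppose that $s=q^2$, so that $t=q$ or $t=q^3$. Then $\gcd(b,m)=q+1$, so $\ell$ divides $q+1$. Let $\lambda$ be the $\ell$-part of $q+1$. The $\ell$-part of $bn$ is $\lambda^2$ if $\ell=2$. If $\ell$ is odd, it is at most $5\lambda^2$, and $\lambda\le(q+1)/4$. In both cases $|M|\le(q+1)^2<2a$, a contradiction.

Finally suppose that $s=t=q$. Then $k=2$, and the $2$-part of $bn$ is at most $2a$. So $|M|=2a$ and $a$ is a power of $2$. The $2q+1$ non-trivial elements of $M$ form one conjugacy class. Hence $2q+1$ divides $|G|=a^2(q^2+1)$, and so it divides $q^2+1$. This is impossible, since $4(q^2+1)\equiv5\pmod{2q+1}$ and $2q+1\ge7$.
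\end{proof}

\section{Quadrangles of order $(2^f-1,2^f+1)$}\label{sec:two}

In this section $(s,t)=(2^f-1,2^f+1)$ with $f\ge3$, and we derive a contradiction. Put $b_0=2^{f-1}+1$. Then
\[
a=2^f,\qquad b=2b_0,\qquad m=2^{f+1},\qquad |G|=2^{3f+1}b_0 ,
\]
and there are $2^{3f}$ points. The group $B$ has a subgroup $B_0$ of order $b_0$, which is a Hall $2'$-subgroup of $G$. Lemma~\ref{lem:theta}(3) applies to all its non-trivial elements.

\begin{lemma}\label{lem:f3}
The group $G$ is solvable, $f=3$, and the subgroup $B_0$ of order $5$ fixes exactly two points.
\end{lemma}

\begin{proof}
Each composition factor of $G$ has a subgroup of odd order whose index is a power of $2$. By Guralnick's classification of subgroups of prime power index \cite{Guralnick}, a non-abelian simple group with this property is $\PSL_2(r)$ for a Mersenne prime $r\ge7$. The order of $2$ modulo such an $r$ is odd, so $r$ does not divide $b_0$. Hence $G$ is solvable.

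Suppose that $f=4$. Then $|B_0|=9$, and each subgroup of order $3$ of $B_0$ fixes exactly $16$ of the $4096$ points. If $B_0$ is cyclic, it acts freely on the other $4080$ points, but $9\nmid4080$. If $B_0$ is elementary abelian and fixes $c$ points, then $4096\equiv c+4(16-c)\pmod9$. This gives $3\mid c$, whereas $c\equiv16\pmod3$. So $f\ne4$.

By Zsigmondy's theorem there is now a prime $p$ modulo which $2$ has order $2f-2$. It divides $b_0$. Let $P\le B_0$ be a Sylow $p$-subgroup of $G$. By Sylow's theorem in the point stabilizers, $N_G(P)$ is transitive on $\Fix(P)$. A Hall $2'$-subgroup of $N_G(P)$ contains $P$. By Hall's theorem it lies in a conjugate of $B_0$, so it fixes a point of $\Fix(P)$. Thus $|\Fix(P)|=2^i$ for some $i$, and $i\le f$ by Lemma~\ref{lem:theta}(3).

Since $2^i\equiv2^{3f}\pmod p$, the number $3f-i$ is a multiple of $2f-2$. It lies between $2f$ and $3f$, so it equals $4f-4$. Hence $i=4-f$, which leaves only $f=3$ and $i=1$.
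\end{proof}

From now on $|G|=2^{10}\cdot5$, and we write $P=B_0$. The group $N_G(P)$ contains $B$ with index $2$. Let $E$ be a Sylow $2$-subgroup of $N_G(P)$ that contains an involution $w\in B$. By Lemma~\ref{lem:four} we have $E=\{1,w,w',z\}$, where $w'=wz$ is conjugate to $w$ in $G$. Let $F$ be the largest normal $2$-subgroup of $G$.

\begin{lemma}\label{lem:z}
The involution $z$ is central in $G$, and $w\notin F$. Every $g\in G\setminus F$ with $g^2\in\langle z\rangle$ is conjugate to $w$.
\end{lemma}

\begin{proof}
Since $G$ is solvable, $PF/F$ is normal and self-centralizing in $G/F$. By the Frattini argument $G=FPE$. As $E$ has exponent $2$, the group $G/F$ is cyclic of order $5$ or dihedral of order $10$. Moreover $C_F(P)=F\cap E$.

In the cyclic case $N_G(P)=P\times E$ is abelian. But $w$ and $w'$ are conjugate and centralize $P$, so by Sylow's theorem in $C_G(w')$ they are conjugate in $N_G(P)$. This is absurd. Hence $G/F$ is dihedral, $|F|=2^9$ and $C_F(P)=\langle z\rangle$. In particular $w\notin F$.

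By coprime action $F=[F,P]\langle z\rangle$. If $z\notin[F,P]$, then $E$ maps isomorphically onto $G/[F,P]P$, so $w$ and $w'$ are not conjugate. Thus $F=[F,P]$.

The group $G/F$ has two irreducible modules over $\mathbb F_2$. One is trivial. The other has order $16$, is irreducible under $P$, and is free over $\mathbb F_2\langle w\rangle$. Since $|C_F(P)|=2$, a chief series of $G$ through $F$ has one factor of order $2$ and two of order $16$ below $F$.

Let $M\le Z(F)$ be a minimal normal subgroup of $G$. If $|M|=2$, then $M=\langle z\rangle$ and $z$ is central. Suppose that $|M|=16$. Because $F=[F,P]$, the group $Z=\langle z\rangle M$ is normal, $F/Z$ is a chief factor of order $16$, and $F/M$ is not elementary abelian. So some $h\in F\setminus Z$ has $h^2\in zM$. This element commutes with $z$. Hence the $P$-invariant subgroup $C_F(z)$ properly contains $Z$, and therefore equals $F$. Again $z$ is central in $G=FPE$.

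Now consider the involutions of $G/\langle z\rangle$ outside $F/\langle z\rangle$. Each is conjugate into the coset of $F/\langle z\rangle$ containing the image of $w$. Both chief factors in $F/\langle z\rangle$ are free over $\mathbb F_2\langle w\rangle$, so their first cohomology with respect to $\langle w\rangle$ vanishes. It follows that all involutions in this coset are conjugate. So an element $g$ as in the statement is conjugate to $w$ or to $wz=w'$.
\end{proof}

\begin{proposition}\label{prop:two}
No quadrangle of order $(2^f-1,2^f+1)$ with $f\ge3$ has a chamber-regular group.
\end{proposition}

\begin{proof}
We continue with the notation above. The central involution $z$ fixes no point and no line, so it maps every point to a non-collinear point. Let $x_1\neq x_0$ be the point of $L_0$ collinear with $zx_0$. Then $zx_1$ is collinear with $x_0$ and with $zx_0$, and it does not lie on $L_0$.

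Let $u\in A$ map $x_0$ to $x_1$. Both $ux_1$ and $x_0$ lie on $L_0$ and are collinear with $uzx_0=zx_1$. So $ux_1=x_0$, and $u$ is an involution. It fixes a line, so $u\in F$ by Lemma~\ref{lem:z}.

Let $v\in B$ map $L_0$ to the line through $x_0$ and $zx_1$. Since $v$ fixes $zx_0$, it maps $x_1$ to $zx_1$. Hence $v^2$ fixes $x_0$ and $x_1$, and $v$ is an involution. It is conjugate to $w$, so $v\notin F$.

The element $g=uv\notin F$ satisfies $gx_0=x_1$ and $gx_1=zx_0$. Thus $g^2$ and $z$ agree on $x_0$ and $x_1$, which gives $g^2=z$. But $g$ is an involution by Lemma~\ref{lem:z}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (1) follows from Propositions~\ref{prop:mixed} and~\ref{prop:odd}, and part (2) from Proposition~\ref{prop:one}. Part (3) follows from Proposition~\ref{prop:two} and the uniqueness of $Q$ \cite[6.2.4]{PT}. Part (4) follows from (1), (2) and Proposition~\ref{prop:classical}.
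\end{proof}

\section{Chamber-regular lattices}\label{sec:count}

We now count the type-preserving, chamber-regular lattices whose special vertex links are $Q$. By \cite[Sections 2, 3 and 5]{STM}, their isomorphism classes correspond bijectively to those of the triangles of groups with trivial face group that have two chamber-regular local actions on $Q$ and one on $K_{4,4}$ or $K_{6,6}$.

\subsection{Local data}

The local actions $L_1,\dots,L_{35}$ are listed in \cite[Appendices A and B]{STM}, together with their local automorphism groups $\Sigma$. Here $\Sigma$ consists of the automorphisms of the vertex group that preserve both edge groups. We write $V=C_2\times C_2$ and $S_3=\Sym(3)$.

For the 11 actions on $Q$, the group $\Sigma$ is trivial on the edge group of order $4$. These actions are distributed as follows.
\[
\begin{array}{l|cccc}
\text{edge groups} & (C_4,C_6) & (C_4,S_3) & (V,C_6) & (V,S_3)\\\hline
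\text{number of actions} & 1 & 2 & 4 & 4\\
|\Sigma| & 1 & 1 & 2 & 2
\end{array}
\]

A \emph{marking} of type $(E,E')$ is an isomorphism class of chamber-regular actions on a complete bipartite graph, together with identifications of the first and second edge group with $E$ and $E'$. Each action contributes $|\Aut E|\,|\Aut E'|/|\Sigma|$ markings. This number is doubled if $E=E'$ and no automorphism exchanges the edge groups.

An exchanging automorphism exists exactly for $L_i$ with $i\in\{12,13,16,17,22,25,26,29\}$. For these actions the markings form a square $Y\times Y$, and exchanging the sides swaps the two coordinates.

For $K_{6,6}$ we also need the orbits of markings under a subgroup of order $2$ of $\Aut E$ times a subgroup of order $2$ of $\Aut E'$. We call these orbits \emph{reduced markings}. The tables of \cite{STM} give the following numbers, listed in the order of the actions. A number in brackets counts those fixed by exchanging the sides.
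\[
\begin{array}{l|l|l|l}
\text{type} & \text{actions} & \text{markings} & \text{reduced markings}\\\hline
(C_4,C_4) & L_{12}\text{--}L_{14} & 1+1+2=4\ [2] & \\
(V,V) & L_{15}\text{--}L_{17} & 18+9+1=28\ [4] & \\
(C_4,V) & L_{18}\text{--}L_{21} & 3+3+1+3=10 & \\
(C_6,C_6) & L_{22}\text{--}L_{25} & 1+2+4+1=8\ [2] & 1+2+2+1=6\ [2]\\
(S_3,S_3) & L_{26}\text{--}L_{29} & 1+6+12+9=28\ [4] & 1+4+4+4=13\ [3]\\
(C_6,S_3) & L_{30}\text{--}L_{35} & 3+6+1+2+3+1=16 & 2+2+1+1+2+1=9
\end{array}
\]

\subsection{The classification}

\begin{proposition}\label{prop:count}
Up to isomorphism there are $3048$ type-preserving, chamber-regular lattices on $\tilde C_2$-buildings whose special vertex links are $Q$.
\end{proposition}

\begin{proof}
We first count triangles with an ordering of the two special vertices. Let $E_0$ be the group of the edge joining these vertices. For each action on $Q$, the group $\Sigma$ acts on only one edge group. So an isomorphism class of ordered triangles is given by three successive choices:
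\begin{itemize}
\item an ordered pair of actions on $Q$ that have $E_0$ as an edge group;
\item a double coset in $\Aut E_0$ with respect to the images of their two groups $\Sigma$;
\item a marking for the third vertex, or a reduced marking if $E_0=V$.
\end{itemize}

Reversing the ordering is an involution on these classes. It swaps the two actions, inverts the double coset and exchanges the sides of the marking. So a class is fixed if and only if the two actions agree, the double coset is self-inverse and the marking is fixed. If there are six double cosets, then $\Aut E_0\cong S_3$ and four of them are self-inverse. In the other cases with equal actions, all are self-inverse.

In the next table each product lists the three choices in order. The rows with two different edge groups include both orderings.
\[
\begin{array}{l|l|r|r}
E_0 & \text{other edge groups} & \text{ordered classes} & \text{fixed classes}\\\hline
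C_6 & C_4,C_4 & 1\cdot2\cdot4=8 & 1\cdot2\cdot2=4\\
C_6 & C_4,V & 8\cdot1\cdot10=80 & 0\\
C_6 & V,V & 16\cdot1\cdot28=448 & 4\cdot1\cdot4=16\\
S_3 & C_4,C_4 & 4\cdot6\cdot4=96 & 2\cdot4\cdot2=16\\
S_3 & C_4,V & 16\cdot3\cdot10=480 & 0\\
S_3 & V,V & 16\cdot2\cdot28=896 & 4\cdot2\cdot4=32\\
C_4 & C_6,C_6 & 1\cdot2\cdot8=16 & 1\cdot2\cdot2=4\\
C_4 & C_6,S_3 & 4\cdot2\cdot16=128 & 0\\
C_4 & S_3,S_3 & 4\cdot2\cdot28=224 & 2\cdot2\cdot4=16\\
V & C_6,C_6 & 16\cdot6\cdot6=576 & 4\cdot4\cdot2=32\\
V & C_6,S_3 & 32\cdot6\cdot9=1728 & 0\\
V & S_3,S_3 & 16\cdot6\cdot13=1248 & 4\cdot4\cdot3=48\\\hline
 & \text{total} & 5928 & 168
\end{array}
\]
An isomorphism of triangles preserves the non-special vertex. So the number of isomorphism classes is the number of orbits of the involution, which is $(5928+168)/2=3048$.
\end{proof}

\begin{remark}\label{rem:error}
The difference from \cite{STM} arises in item 11 of the last lemma of their Section 5. It concerns the four families $\mathcal T^{(2)}_{(r,r,29)}$ with $r\in\{2,4,10,11\}$. Each has $24$ ordered classes $(i,j,\gamma)$, where $i,j\in\{1,2\}$ and $\gamma\in\Aut V$. Reversal acts by $(i,j,\gamma)\mapsto(j,i,\gamma^{-1})$. It has $8$ fixed points and hence $16$ orbits. The value $15$ in \cite{STM} comes from identifying $\gamma$ with $\gamma^{-1}$ also when $i\ne j$.
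\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be a special vertex. Then $\Gamma_v$ is chamber-regular on the link of $v$, which is a finite thick generalized quadrangle. If its order is settled, the link is $Q$ by Theorem~\ref{thm:local}(1)--(3). Every order $(q-1,q+1)$ with $q$ a prime power is settled. So a known order that is not settled is one of those in Theorem~\ref{thm:local}(4), and then $\Gamma_v$ is not solvable, contrary to the assumption. Hence all special vertex links are $Q$.

Conversely, the order $(3,5)$ is settled, so every lattice in Proposition~\ref{prop:count} satisfies the assumption. That proposition gives the number $3048$.
\end{proof}

\end{document}
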